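\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\paragr}[1]{\medskip\noindent{\sffamily\bfseries #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\swp}{\textsc{Swap-Scheduling}}
\newcommand{\rea}{\textsc{Rearrangement}}
\newcommand{\cf}{\textsc{Circuit-Flip}}

\title{\bf Swapping Jobs on Identical Machines Is PLS-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how hard it is to distribute jobs among identical machines so that no small exchange of jobs improves the balance. If only one job may move, a greedy algorithm finds a locally optimal schedule. If $33$ jobs may move at once, the problem is known to be PLS-complete. We show that it is PLS-complete already for the swap neighborhood, where one job moves or two jobs trade places, when schedules are compared by their sorted load vectors or, equivalently, by the sum of their squared loads. The same reduction shows that computing a fixed point of the Rearrangement Algorithm is PLS-complete for matrices with ten columns. For the plain makespan objective, we prove PLS-completeness for exchanges of three jobs on two machines, where exchanges of two jobs are known to converge in polynomial time.
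\end{abstract}

\section{Introduction}

The class PLS of Johnson, Papadimitriou and Yannakakis \cite{JPY88} captures the complexity of finding a locally optimal solution. Most PLS-complete problems come with a graph or a formula, whose weighted edges or clauses let a reduction decide which parts of a solution interact, and how strongly \cite{SY91,DM13}. Scheduling on identical machines has no such structure. An instance is just a list of job sizes and a number of machines, and every job may go anywhere.

The two standard local moves for this problem are the \emph{jump}, which sends one job to another machine, and the \emph{swap}, which exchanges two jobs. Jumps are well understood. A schedule whose makespan cannot be improved by a jump is reached after polynomially many suitably chosen steps \cite{BHW97}. Moreover, Graham's LPT rule produces a schedule in which no jump improves the balance of any two machines, i.e., a pure Nash equilibrium of the load balancing game \cite{FKKMS09}.

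Much less is known once two jobs may move. Schuurman and Vredeveld \cite{SV07} asked about the running time of local search with swaps. Rohwedder, Safari and Vredeveld \cite{RSV24a} proved an $O(n^4)$ bound for $n$ jobs on two machines, and found an exponentially long improving sequence for exchanges of three jobs. Such a sequence does not exclude finding a local optimum quickly by other means. To our knowledge, the only hardness result for that task is due to Dumrauf, Monien and Tiemann \cite{DMT09}, who proved PLS-completeness when up to $33$ jobs may be reallocated in one step. They did so in two models. In the first, a step must reduce the makespan, or keep it and reduce the number of machines attaining it. In the second, the moving jobs form a coalition, and a step must reduce the largest load experienced by a member.

\paragr{Contributions.}
Our main result is that computing a schedule in which no jump and no swap improves the balance of two machines is PLS-complete (Theorem~\ref{thm:swap}). These schedules are the local optima of the sorted load vector in lexicographic order, and of every strictly convex function summed over the loads. It follows that the coalition model of \cite{DMT09} is PLS-complete for coalitions of size $2$. This replaces $33$ by the optimal constant, since coalitions of size $1$ are handled by LPT.

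The same construction applies to the Rearrangement Algorithm of Puccetti and R\"uschendorf \cite{PR12}, a widely used method for bounding the Value-at-Risk of a sum of dependent losses \cite{EPR13}. The algorithm permutes the entries within the columns of a matrix until each column is oppositely ordered to the sum of the others. We show that finding such an arrangement, by any method, is PLS-complete for ten columns (Theorem~\ref{thm:ra}).

For the makespan model, a much shorter reduction replaces $33$ by $3$, already on two machines (Theorem~\ref{thm:three}). By \cite{RSV24a}, this is optimal for two machines. We do not settle the remaining case of the makespan model, namely exchanges of two jobs on more than two machines. There, only the most loaded machines have to be stable, whereas Theorem~\ref{thm:swap} uses the stability of all of them.

\paragr{Related Work.}
Local search for the makespan with exchanges of constantly many jobs has polynomial smoothed complexity \cite{RSV24b}. Gairing et al.\ \cite{GLMM04} compute a schedule without improving jumps in polynomial time even if each job is restricted to a subset of the machines. Haus \cite{Haus15} proved that the global problem behind the Rearrangement Algorithm is strongly NP-hard, which leaves open the complexity of its fixed points.

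Our proofs use several known ideas. Letting weights decrease along a circuit, so that errors are pushed towards the output, goes back to Sch\"affer and Yannakakis \cite{SY91}. Representing AND and OR constraints by objects that sit on one of two sites is the idea of constraint logic \cite{HD05}. Fotakis et al.\ \cite{FKL20} proved PLS-completeness for Max-Cut with weights only on the vertices, and for related congestion games. Like them, we use geometrically separated sizes to confine objects to prescribed places, and we need a gadget through which a weak influence controls a heavy variable. Their \emph{leverage} gadget does this for cuts; our \emph{sensor} is built differently.

\section{Basic Definitions and Notation}

\paragr{Local Search.}
A problem is in PLS if an initial solution, the value of a solution, and a better neighbor (when there is one) can be computed in polynomial time. A PLS-reduction maps instances forward and solutions backward in polynomial time, so that local optima are mapped to local optima. We start from two PLS-complete problems.

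In \cf{} \cite{JPY88}, we are given a Boolean circuit $C$ whose output is read as a binary number. We seek an input $x$ such that flipping one bit of $x$ does not increase $C(x)$.

In $(3,2,3)$-\textsc{Maximum Constraint Assignment}, or $(3,2,3)$-MCA \cite{DM13}, variables take values in $\{0,1,2\}$. A constraint $P$ involves at most three variables and gives an integer weight $P(\alpha)$ to each assignment $\alpha$ of them. Each variable occurs in at most two constraints. We seek an assignment whose total weight cannot be increased by changing one variable.

\paragr{Schedules.}
Jobs have positive integer sizes, written in binary. A schedule assigns them to $m$ identical machines, and the \emph{load} $L(a)$ of machine $a$ is the total size of its jobs. An exchange of jobs between machines $a$ and $b$ that transfers a net amount $d \ge 0$ from $a$ to $b$ is \emph{improving} if
\[ 0<d<L(a)-L(b). \]
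This is exactly when the exchange decreases $\max\{L(a),L(b)\}$. It is also exactly when it lexicographically decreases the vector of loads sorted in non-increasing order, and when it decreases $\sum_a\varphi(L(a))$, for any fixed strictly convex $\varphi$.

\swp{} asks for a schedule with no improving jump or swap. It is in PLS, with objective $\sum_a L(a)^2$. This objective also gives a pseudopolynomial algorithm, so hard instances need large sizes.

A \emph{$k$-swap} exchanges at most $k$ jobs in total between two machines. $k$-\textsc{Swap-Makespan} asks for a schedule in which no $k$-swap reduces the makespan, or keeps it and reduces the number of machines attaining it. For fixed $k$, it is in PLS.

\paragr{Rearrangements.}
Given a nonnegative integer matrix, \rea{} asks to permute the entries within each column so that the resulting matrix $(x_{aj})$, with row sums $L(a)$, satisfies
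\[ (x_{aj}-x_{bj})\big((L(a)-x_{aj})-(L(b)-x_{bj})\big)\le 0 \qquad\text{for all rows } a,b \text{ and columns } j. \]
If we view rows as machines, this says that no swap within a column is improving. Hence \rea{} is in PLS.

\section{Hardness of Exchanging Three Jobs on Two Machines}

\begin{theorem}\label{thm:three}
For every fixed $k\ge3$, $k$-\textsc{Swap-Makespan} is PLS-complete, even on two machines.
\end{theorem}

\begin{proof}
We reduce from $(3,2,3)$-MCA. We may assume that all weights are nonnegative and, by adding constraints of weight zero, that each variable occurs in exactly two constraints, its \emph{first} and its \emph{second}. A change of one variable will be simulated by two $3$-swaps that pass through an object of intermediate value, a device familiar from other reductions (e.g., \cite{KM22}).

Sizes are written in a large base $K$. From most to least significant, there is a digit for each constraint, a digit for each variable, and a last digit. There are two types of jobs.
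\begin{itemize}
\item For each constraint $P$ and assignment $\alpha$ of its variables, there is a \emph{simple} job $[P,\alpha]$, which \emph{covers} $P$. Its digit $P$ is $1$. For each variable $x$ of $P$, its digit $x$ is $\alpha(x)$ if $P$ is the first constraint of $x$, and $2-\alpha(x)$ otherwise. Its last digit is $2P(\alpha)$. All other digits are $0$.
\item Suppose that $P\ne Q$ share a variable $x$, that $\alpha(x)=\gamma(x)$, and that giving $x$ some other common value increases $P(\alpha)+Q(\gamma)$. Then there is a \emph{joint} job, which covers $P$ and $Q$. Its digits are the sums of those of $[P,\alpha]$ and $[Q,\gamma]$, plus $1$ in the last digit.
\end{itemize}
Let $W\ge2$ exceed the sum of all digits of all jobs, and let $K=4W$. The target $T$ has constraint digits $1$, variable digits $2$, and last digit $W$. Let $\Sigma$ be the total size of the jobs above. We add two \emph{anchors}, of sizes $2\Sigma$ and $\Sigma+2T$.

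Consider a local optimum. The anchors are on different machines, since otherwise moving the first one reduces the makespan. Let $S$ be the set of other jobs on the machine of the first anchor, and let $E$ be their total size minus $T$. The two loads differ by $2|E|$, so $|E|$ cannot be reduced by adding to or removing from $S$ at most three jobs in total. The \emph{residual} of a digit is its sum over $S$ minus its value in $T$. Residuals are at most $W$ in absolute value. Therefore $|E|$ decreases whenever the most significant nonzero residual decreases in absolute value and the residuals above it stay zero.

Suppose that the most significant nonzero residual belongs to a constraint $P$. If it is negative, we add a simple job covering $P$. If it is positive, we remove a job covering $P$. If the removed job also covers a more significant constraint $Q$, it was the only job of $S$ to do so, and we add a simple job covering $Q$. Each of these moves reduces $|E|$. Hence every constraint is covered exactly once, and $S$ gives an assignment to each constraint.

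Suppose that the most significant nonzero residual belongs to a variable $x$. Then the two constraints of $x$ disagree on $x$. We correct the value of $x$ in the first one, by replacing a simple job with another, or a joint job with two simple jobs. Only digit $x$ and the last digit change, so $|E|$ decreases. Hence $S$ defines an assignment of all variables.

The last residual is always negative, so no move can increase the last digit while preserving the others. If $S$ contained a joint job, replacing it by the two simple jobs with the better value of $x$ would be such a move. So $S$ consists of simple jobs. If changing some variable increased the total weight, replacing the simple jobs of its two constraints by their joint job would be such a move as well. Thus the assignment is locally optimal.
\end{proof}

\section{PLS-Completeness of Swap-Scheduling}

\begin{theorem}\label{thm:swap}
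\swp{} is PLS-complete, even on instances whose local optima have at most six jobs on each machine.
\end{theorem}

\begin{theorem}\label{thm:ra}
\rea{} is PLS-complete for matrices with ten columns.
\end{theorem}

Theorem~\ref{thm:swap} covers the coalition model of \cite{DMT09} for every fixed coalition size $k\ge2$. An improving jump or swap is profitable for the jobs that take part in it, which gives hardness. Every profitable coalition move lexicographically decreases the sorted load vector, which gives membership in PLS.

Both theorems follow from one reduction from \cf{}. We describe it here and give the complete proof in Appendix~\ref{app}.

We first create structure out of the sizes. Jobs of almost equal size form a \emph{pool}, and large anchor jobs force each pool to be spread over a prescribed set of machines, one job on each. The remaining freedom is to permute the small \emph{offsets} by which the jobs of a pool differ. At a local optimum, larger offsets go to machines that are otherwise less loaded.

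Call a string $C(x)x$ a \emph{code}. The construction has one \emph{stage} for each bit of a code. Stage $i$ receives a code from the previous stage. It either passes this code on, or replaces it by a stored code that has the same first $i-1$ bits and whose $i$-th bit is $1$. Codes are stored in \emph{lock} gadgets. A lock is a tree of AND and OR gates whose root can be on only if its leaves describe a genuine code. \emph{Sensor} gadgets read the locks and feed Boolean circuits built from \emph{signal} gadgets.

Suppose that the code leaving the last stage is not a local optimum. The circuits then compute a larger code and the first position $i$ in which the two differ. Stage $i$ must be empty, and the circuits write the larger code into it. This turns on the roots of its locks and fills the stage, a contradiction.

\paragr{Technical Novelty.}
A system in which every pool has two machines is a special case of the restricted scheduling game solved in polynomial time in \cite{GLMM04}. Hardness therefore has to come from larger pools. We use pools of three or four machines, in which one machine passes the others one at a time. This lets it wait for two inputs while exerting almost no force on either.

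The second difficulty is that an improving move never raises the maximum load and never lowers the minimum load. Informally, a false claim of progress can be undone only if it leaves behind both an excess and a deficit. A lock turns a false claim into an overloaded machine, which provides only the former. So each stage has a second, mirrored lock, in which a false claim produces an underloaded machine. A sensor listens to one source of each kind. Like the C-element of asynchronous circuits \cite{MB59}, its value is determined only when the two sources agree. The circuits are designed to work whatever the sensors report in case of disagreement.

\section{Conclusions and Future Work}

For the lexicographic objective on identical machines, the boundary of tractability lies between jumps and swaps, unless all of PLS is solvable in polynomial time. For the makespan on two machines, it lies between exchanges of two and of three jobs. The main open case is $2$-\textsc{Swap-Makespan} with an unbounded number of machines. It would also be interesting to classify \rea{} with three to nine columns; two columns are solved by sorting.

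\appendix
\section{The Proofs of Theorems \ref{thm:swap} and \ref{thm:ra}}\label{app}

\subsection{Pool Systems}

A \emph{pool system} consists of machines, each with a rational \emph{base}, and of \emph{pools}. A pool is a set $P$ of machines together with $|P|$ distinct rational \emph{offsets}. Bases and offsets may be negative. A \emph{state} distributes the offsets of each pool among its machines, one to each. The load $L(a)$ is the base of $a$ plus all offsets it receives. The \emph{rest} of $a$ in a pool is its load minus its offset from that pool. A state is \emph{stable} if, in every pool, a machine with a strictly larger rest than another has the smaller offset.

Two kinds of two-machine pools occur often. A \emph{token} of size $q$ has offsets $\{0,q\}$ and \emph{lies on} the machine that receives $q$. A \emph{link} of strength $\nu$ has offsets $\{-\nu,\nu\}$. In a stable state, for a token or a link between $a$ and $b$,
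\begin{align}
\text{the token lies on } a &\ \Longrightarrow\ L(a)-q\le L(b), \label{eq:token}\\
L(a)>L(b)+2\nu &\ \Longrightarrow\ \text{the link gives $-\nu$ to $a$ and $+\nu$ to $b$}. \label{eq:link}
\end{align}

\begin{lemma}\label{lem:embed}
Consider a pool system in which each machine is in at most five pools and each pool intersects at most eight others. We can construct in polynomial time an instance of \swp{}, and an instance of \rea{} with ten columns, such that every solution of either instance yields a stable state. Every solution of the first instance has at most six jobs on each machine.
\end{lemma}

\begin{proof}
Scale all bases and offsets to integers, and let $Z$ exceed the sum of their absolute values. Let the pools be $P_1,\dots,P_T$. Put $K=8(1+\sum_t|P_t|)$ and $B_t=ZK^{T+1-t}$ for $0\le t\le T$. Then
\begin{equation}\label{eq:tail}
Z+\sum_{t'>t}|P_{t'}|B_{t'}\le B_t/8 .
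\end{equation}
For each offset $o$ of $P_t$, create a job of size $B_t+o$. For each machine $a$ with base $\beta_a$, create an \emph{anchor} of size $B_0-\sum_{t:a\in P_t}B_t+\beta_a$. The number of machines is unchanged.

Consider a schedule without improving jumps. By \eqref{eq:tail}, a machine with $r$ anchors has load within $B_0/8$ of $rB_0$. If some machine had two or more anchors, another would have none, and moving an anchor there would be improving. So each machine has one anchor, and we name the machines after their anchors.

We show by induction on $t$ that the jobs of $P_t$ lie on the machines of $P_t$, one on each. Let $\delta_a$ be the number of jobs of $P_t$ on $a$, reduced by one if $a\in P_t$. By the induction hypothesis and \eqref{eq:tail}, the load of $a$ is within $B_t/8$ of $B_0+\delta_aB_t$. The $\delta_a$ sum to zero. If they are not all zero, choose $a$ and $b$ with $\delta_a\ge1$ and $\delta_b=-1$. Then $a$ holds a job of $P_t$, of size $p\le B_t+Z<L(a)-L(b)$, and moving it to $b$ is improving. This completes the induction.

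Thus the schedule defines a state, and each load is $B_0$ plus the load in that state. The state is stable if no swap of two jobs from the same pool is improving.

For \rea{}, color the pools greedily with nine colors so that intersecting pools get different colors. Use one column for the anchors and one for the jobs of each color, padded with zeros. Each row has one anchor, and we repeat the induction. The entry of row $b\in P_t$ in the column of $P_t$ is not a job of $P_t$. Nor is it a job of an earlier pool, since earlier pools of this color are disjoint from $P_t$ and already in place. So this entry is smaller than $p$, and swapping it with $p$ is improving.
\end{proof}

It remains to construct a pool system as in Lemma~\ref{lem:embed} whose stable states solve a given instance of \cf{}. All lemmas below refer to a fixed stable state of that system.

\subsection{Codes and Certificates}

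Let $C$ be the given circuit. A \emph{code} is a string $C(x)x$, with the most significant output bit first. Let $n$ be the length of a code. A code is \emph{final} if $x$ is locally optimal. From a code $w$ that is not final, we can compute in polynomial time a lexicographically larger code $\mathrm{next}(w)$, by taking the first better neighbor of $x$.

The standard encoding of a circuit gives a CNF formula $\psi$ whose satisfying assignments, restricted to the first $n$ variables, are exactly the codes. Given a code, we can compute a corresponding satisfying assignment. We add the clause $\xi\vee\neg\xi$ for every variable $\xi$.

An \emph{item} is an occurrence of a literal in $\psi$. Two items \emph{conflict} if their literals are complementary. A \emph{certificate} is a conflict-free set of items that meets every clause. Because of the added clauses, a certificate determines a satisfying assignment, and hence a code. Conversely, the items that are true under a satisfying assignment form a certificate.

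\subsection{The Lock Gadget}

\paragr{The Tree.}
We build a binary tree whose internal nodes, called \emph{gates}, are of type AND or OR. Its upper part computes the AND, over all clauses, of the OR of the items of the clause. Each item is in turn the root of a binary tree of AND gates. This subtree has one leaf for each conflicting item, and three \emph{key leaves} with three different parents. The two leaves that represent the same conflict are \emph{partners}. Each key leaf gets as its partner a new isolated node, called a \emph{key node}, which we also regard as a leaf.

Number the gates $1,\dots,g$, parents before children. For the gate $v$ with number $h$, let
\[ s_v=1+h\eta,\qquad \nu_v=4^{-h-1}\eta, \]
where $\eta>0$ is fixed later and satisfies $(g+1)\eta\le10^{-3}$. Let $\theta_v=2$ if $v$ is an AND gate and $\theta_v=1$ if it is an OR gate.

\paragr{Machines and Pools.}
Each gate $v$ has three machines $a_v,b_v,c_v$, with bases $(\theta_v-3)s_v$, $0$ and $-s_v$. They form a pool with offsets $0,s_v,2s_v$. If $v$ is the parent of a key leaf, this pool has a fourth machine $d_v$, with base $s_v$, and a fourth offset $-s_v$. We call $d_v$ the \emph{probe} of $v$. It is \emph{off} if it receives $-s_v$, and \emph{on} otherwise.

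Each node $y$ has a token of size $q_y$ between two machines, its \emph{home} and its \emph{target}. The node is \emph{on} if the token lies on the target, and \emph{off} otherwise.
\begin{itemize}
\item If $y$ has a parent $v$, its home is $a_v$ and $q_y=s_v$. If $y$ is the root or a key node, its home is a new machine with base $0$, and $q_y=1$.
\item If $y$ is a gate, its target is $c_y$. Two partners share a new machine with base $0$ as their target.
\end{itemize}
Note that $q_v\le s_v-\eta$ for every gate $v$, and that the token sizes of two partners differ by at least $\eta$.

The probes, and the homes of the root and the key nodes, are the \emph{terminals} of the lock. Such a home is called on if its node is on. The lock is connected to the rest of the system only as follows. Machine $a_v$ is in one external link of strength $\nu_v$. Each of $b_v$ and $c_v$ is in one external link of strength $2\nu_v$. Each terminal receives external offsets whose sum $\sigma$ satisfies $|\sigma|\le1/10$. Gate $v$ is in \emph{mode $1$} if its three external links give positive offsets to $a_v,b_v,c_v$, and in \emph{mode $0$} if they all give negative offsets. We write $L^\circ$ for the load without external offsets.

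\begin{lemma}\label{lem:gate}
Let $v$ be a gate with $k$ children on, and let $x=1$ if $v$ is on and $x=0$ otherwise. Omitting the index $v$, the following hold.
\begin{enumerate}
\item[(a)] $L^\circ(a),L^\circ(b)\in\{0,s\}$.
\item[(b)] If $k<\theta$, then $L^\circ(c)=s+qx$. If $k\ge\theta$, then $L^\circ(c)=qx$, except that $L^\circ(c)=s$ is possible when $x=0$ and $v$ is not in mode $1$.
\item[(c)] If $v$ is in mode $1$, $k\le1$, and its probe is off or absent, then $L^\circ(a)=s$.
\item[(d)] If $v$ is in mode $0$, $k\ge1$ and $x=0$, then $L^\circ(a)=0$.
\item[(e)] $L^\circ(d)=s$ if the probe is on, and $L^\circ(d)=0$ if it is off. The probe is off if $k\ge1$ or $\sigma>\eta$. It is on if $k=0$ and $\sigma<-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Without external offsets, the rests of $a$, $b$, $c$ and $d$ in the pool of the gate are
\[ (\theta-k-1)s,\qquad 0,\qquad -s+qx,\qquad s . \]
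The external offsets of $a,b,c$ are at most $\eta/8$ in absolute value, and $-s+qx\le-\eta$. So $c$ always has a smaller rest than $b$. The probe has the largest rest unless $\theta-k=2$. In that case $a$ and $d$ have the two largest rests, and their order is decided by $\sigma$ and the external offset of $a$. Only AND gates have probes, so this gives (e).

In mode $1$, the external offset of $a$ is smaller than those of $b$ and $c$. In mode $0$, it is larger. Sorting by rests gives the following offsets of $(a,b,c)$.
\[
\begin{array}{r|l}
\theta-k & \text{offsets of }(a,b,c)\\ \hline
2 & (0,s,2s),\text{ or }(-s,s,2s)\text{ if the probe is on}\\
1 & (s,0,2s)\text{ in mode }1;\quad (0,s,2s)\text{ in mode }0\\
0 & (2s,0,s)\text{ if }x=1\text{ or in mode }1;\quad (s,0,2s)\text{ if }x=0\text{ and in mode }0\\
-1 & (2s,0,s)
\end{array}
\]
If $v$ is in neither mode, one of the possibilities listed in the relevant row occurs. Adding offsets to rests gives (a)--(d). For (c), note that $k\le1$ implies $\theta-k\ge0$. For (d), note that $k\ge1$ implies $\theta-k\le1$.
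\end{proof}

\begin{lemma}\label{lem:sound}
A gate $v$ that is on has at least $\theta_v$ children on, and two partners are never both on. Consequently, if the root is on, the items that are on form a certificate. Moreover, the loads of all machines $a_v,b_v,c_v$ lie in $[-\eta,\,1+(g+1)\eta]$.
\end{lemma}

\begin{proof}
If a node $y$ is on, its home has load less than $q_y+\eta/2$. This follows from Lemma~\ref{lem:gate}(a) if $y$ has a parent, and from $|\sigma|\le1/10$ otherwise.

If a gate $y$ is on and has fewer than $\theta_y$ children on, then Lemma~\ref{lem:gate}(b) gives $L(c_y)-q_y\ge s_y-\eta/8>q_y+\eta/2$. This contradicts \eqref{eq:token}. If two partners $y,y'$ are both on, with $q_y<q_{y'}$, then the load of their target minus $q_y$ is $q_{y'}\ge q_y+\eta$. This also contradicts \eqref{eq:token}.

If an item is on, so are all its leaves. Hence conflicting items are not both on, which gives the claim on certificates. The bound on the loads now follows from Lemma~\ref{lem:gate}(a) and (b).
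\end{proof}

Call a node \emph{ready} if it is a leaf whose partner is off, or a gate $y$ in mode $1$ with at least $\theta_y$ children on.

\begin{lemma}\label{lem:moves}
\begin{enumerate}
\item[(a)] If a gate is off and in mode $0$, its children are off.
\item[(b)] If a gate is in mode $1$ and its probe is off or absent, its ready children are on.
\item[(c)] Let $y$ be the root or a key node, and let $\sigma$ be the external offset of its home. If $\sigma<-\eta$, then $y$ is off. If $\sigma>\eta$ and $y$ is ready, then $y$ is on.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $y$ is on or ready, and let $\rho$ be the rest of its target in the pool of its token. By Lemmas~\ref{lem:gate}(b) and~\ref{lem:sound}, $\rho=0$ if $y$ is a leaf, and $\rho=\pm2\nu_y$ if $y$ is a gate. Thus $|\rho|<\eta$, and $|\rho|<\nu_v$ if $y$ has a parent $v$.

For (a), if a child $y$ of $v$ were on, Lemma~\ref{lem:gate}(d) would give $L(a_v)=-\nu_v<\rho$, contradicting \eqref{eq:token}. For (b), if a ready child $y$ of $v$ were off, Lemma~\ref{lem:gate}(c) would give $L(a_v)-q_y=\nu_v>\rho$, again contradicting \eqref{eq:token}. For (c), the rest of the home is $\sigma$, and we compare it with $\rho$.
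\end{proof}

\paragr{Terminals.}
Let $z=1$ if a terminal is on and $z=0$ otherwise. The homes of the root and the key nodes are \emph{positive} terminals: $L^\circ$ is within $g\eta$ of $1-z$. The probes are \emph{negative} terminals: $L^\circ$ is within $g\eta$ of $z$. A positive terminal is \emph{pressed} if $\sigma>\eta$ and \emph{released} if $\sigma<-\eta$. For a negative terminal, the two conditions are interchanged. By Lemmas~\ref{lem:gate}(e) and~\ref{lem:moves}(c):
\begin{itemize}
\item a released terminal is off;
\item a pressed root or key node is on if it is ready;
\item a pressed probe is on if both children of its gate are off.
\end{itemize}

\paragr{The Mirrored Lock.}
Replace every base $\beta$ of the lock by $1-\beta$, and every offset $o$ of its own pools by $-o$. If the external offsets are negated too, every load $L$ becomes $1-L$, and stability in the lock's own pools is unaffected. Through this correspondence, we transfer the terms on, off, mode, ready, pressed and released to the mirrored lock. Lemmas~\ref{lem:sound} and~\ref{lem:moves} and the three statements above remain valid, with the load interval reflected about $1/2$. Positive terminals become negative ones and vice versa. Mode $1$ now means that $a_v,b_v,c_v$ receive negative external offsets.

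\subsection{The Signal Gadget}

The system contains an ordered list of Boolean \emph{signals} $y_1,\dots,y_M$. Put
\[ \eps_j=1000^{-j},\qquad \eta=\eps_{M+1}/(g+1). \]
Signal $j$ has $k\in\{0,1,2\}$ \emph{inputs}, which are machines. It has two machines of its own, $Y_j$ and $\bar Y_j$, with bases $(k-11)\eps_j$ and $-10\eps_j$. A token of size $1+20\eps_j$ joins them, and $y_j=1$ if it lies on $Y_j$. Each input is joined to $\bar Y_j$ by a link of strength $\eps_j$. In addition, each of $Y_j$ and $\bar Y_j$ may be in at most two \emph{outgoing} links, of strength at most $40\eps_{j+1}$.

In every state, the machine that holds the token has load in $[1+7\eps_j,\,1+13\eps_j]$, and we call it \emph{high}. The other has load in $[-13\eps_j,\,-7\eps_j]$. Thus $Y_j$ is high if and only if $y_j=1$, and $\bar Y_j$ is high if and only if $y_j=0$.

\begin{lemma}\label{lem:signal}
\begin{enumerate}
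\item[(a)] Suppose that an outgoing link joins $Y_j$ or $\bar Y_j$ to a machine with load in $[-\eps_j,\,1+\eps_j]$. Then that machine receives the positive offset if and only if the signal's machine is high.
\item[(b)] We have $y_j=1$ if and only if $\bar Y_j$ receives the positive offset from all its input links.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the two loads differ by at least $6\eps_j$, so \eqref{eq:link} applies. For (b), suppose that $f$ input links give $\bar Y_j$ the negative offset. In the pool of the token, the rest of $\bar Y_j$ minus the rest of $Y_j$ is $(k-2f)\eps_j-(k-1)\eps_j=(1-2f)\eps_j$, up to an error of at most $160\eps_{j+1}<\eps_j$ from outgoing links. This is positive if $f=0$ and negative otherwise.
\end{proof}

If the inputs of signal $j$ are machines of earlier signals, Lemma~\ref{lem:signal} shows that $y_j$ is the conjunction of the corresponding literals. Signals therefore simulate any Boolean circuit applied to earlier signals. Signals with one input serve as copies, so the limit on outgoing links is no restriction. We insert copies wherever they are needed.

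Each gate $v$ of each lock is assigned a \emph{mode signal}. The external links of $a_v,b_v,c_v$ are outgoing links of (copies of) this signal. They come from the machine $Y$ in a plain lock, and from $\bar Y$ in a mirrored lock. By Lemma~\ref{lem:sound}, the loads of $a_v,b_v,c_v$ lie in $[-\eps_{M+1},\,1+\eps_{M+1}]$. By Lemma~\ref{lem:signal}(a), the mode of every gate thus equals its mode signal.

\subsection{The Sensor Gadget}

A \emph{sensor} is a signal $y_j$ attached to a positive terminal $X^+$, a negative terminal $X^-$, and an earlier signal $y_i$, called its \emph{wish}. Every terminal will belong to exactly one sensor. Write $\eps=\eps_j$. The sensor has three further machines $P,Q,R$, with bases $0,0,3\eps$. They form a pool with offsets $-20\eps$, $1/2$ and $1+20\eps$. We add four links:
\[
Y_i\text{--}X^+ \text{ and } \bar Y_i\text{--}X^- \text{ of strength } 40\eps,\qquad
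X^+\text{--}P \text{ of strength } 3\eps,\qquad
X^-\text{--}R \text{ of strength } 2\eps .
\]
The two inputs of signal $j$ are $Y_i$ and $P$. Both terminals have $|\sigma|\le43\eps<1/10$, as the lock requires.

\begin{lemma}\label{lem:sensor}
If the wish is $0$, both terminals are released and $y_j=0$. If the wish is $1$, both terminals are pressed; moreover, $y_j=1$ if both are on, and $y_j=0$ if both are off.
\end{lemma}

\begin{proof}
Since $g\eta\le\eps$, the loads of the terminals lie in $[-44\eps,\,1+44\eps]\subseteq[-\eps_i,\,1+\eps_i]$. By Lemma~\ref{lem:signal}(a), if $y_i=1$, the links from the wish give $+40\eps$ to $X^+$ and $-40\eps$ to $X^-$. If $y_i=0$, the signs are reversed. The other link of each terminal has strength at most $3\eps$, so the terminals are pressed or released as claimed. If $y_i=0$, then $y_j=0$ by Lemma~\ref{lem:signal}.

Let $y_i=1$. Then $y_j=1$ if and only if the link from $P$ gives $\bar Y_j$ its positive offset. In the pool $\{P,Q,R\}$, the rests are $\pm3\eps\pm\eps$ for $P$, $0$ for $Q$, and $3\eps\pm2\eps$ for $R$. In particular, the loads of these machines lie in $[-25\eps,\,1+25\eps]$.

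Suppose that both terminals are off. Then $L(X^+)\ge1+36\eps$ and $L(X^-)\le-36\eps$. By \eqref{eq:link}, $P$ receives $+3\eps$ and $R$ receives $-2\eps$. So $P$ has rest at least $2\eps$, while $R$ has rest $\eps$. Hence $P$ has the smallest offset, and $L(P)\le-16\eps$. Since $L(\bar Y_j)\ge-13\eps$, the link from $P$ gives $\bar Y_j$ its negative offset, and $y_j=0$.

Suppose that both terminals are on. Then $L(X^+)\le44\eps$ and $L(X^-)\ge1-44\eps$. The rest of $R$ exceeds that of $Q$, so $R$ does not have the largest offset, and $L(R)\le1/2+5\eps$. By \eqref{eq:link}, $R$ receives $+2\eps$. Its rest is then $5\eps$, which exceeds that of $P$. So $P$ does not have the smallest offset, and $L(P)\ge1/2-4\eps$. By \eqref{eq:link}, $P$ receives $-3\eps$. Its rest is then negative, so $P$ has the largest offset, and $L(P)\ge1+16\eps$. Since $L(\bar Y_j)\le1+13\eps$, the link from $P$ gives $\bar Y_j$ its positive offset, and $y_j=1$.
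\end{proof}

\subsection{Putting Everything Together}

\paragr{The Construction.}
There are $n$ stages, each with one plain and one mirrored lock. The terminals of the two roots of stage $i$ have opposite signs. They form a sensor $f_i$, the \emph{flag} of the stage.

In every lock, each key leaf gives rise to a sensor, called a \emph{key}. Its terminals are the home of the leaf's partner and the probe of the leaf's parent, and they also have opposite signs. The three keys of an item are its \emph{mask}, its \emph{display} and its \emph{guard}.

We now list the signals in order. Each wish, and each mode signal, is computed by a polynomial-size circuit from signals listed before it. Let $w^0$ be the code of the all-zero input. For $i=1,\dots,n$, we define the following.
\begin{enumerate}
\item Let $\pi_i$ consist of the first $i-1$ bits of $w^{i-1}$, followed by $1$. An item is \emph{forbidden} at stage $i$ if it is a literal of one of the first $i$ variables and is false under $\pi_i$. In both locks, the wish of a mask is $1$ if and only if its item is forbidden.
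\item Let $e_i=1$ if and only if, in both locks, every mask with wish $1$ has value $1$. The wish of the flag $f_i$ is $e_i$.
\item The wish of every display is $f_i$. A lock \emph{shows} the set of items whose displays have value $0$.
\item If $f_i=1$ and one of the two locks shows a certificate without forbidden items, let $w^i$ be the code of this certificate, preferring the plain lock. Otherwise, let $w^i=w^{i-1}$.
\end{enumerate}
By definition, every $w^i$ is a code and agrees with $w^{i-1}$ in its first $i-1$ bits.

If $w^n$ is final, the wishes of all guards are $0$ and all locks are \emph{inactive}. Otherwise, let $w^*=\mathrm{next}(w^n)$, and let $i^*$ be the first position in which $w^*$ and $w^n$ differ. Let $B$ be the certificate of all items that are true under the satisfying assignment computed for $w^*$. The wish of a guard is $1$ if and only if it belongs to stage $i^*$ and its item is not in $B$. A lock is \emph{active} if
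\begin{itemize}
\item it belongs to stage $i^*$, with $e_{i^*}=1$ and $f_{i^*}=0$, and
\item all its guards with wish $1$ have value $1$.
\end{itemize}
All other locks are inactive. In an inactive lock, all mode signals are $0$. In an active lock, they are $0$ in the subtrees of the items outside $B$, and $1$ elsewhere.

\begin{lemma}\label{lem:keys}
\begin{enumerate}
\item[(a)] If a key has value $1$, its item is off.
\item[(b)] In an inactive lock, a key with wish $1$ has value $1$ if and only if its item is off.
\item[(c)] In an inactive lock whose root is off, every key with wish $1$ has value $1$.
\item[(d)] The root of an active lock is on.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:sensor}, one of the two terminals of the key is on. If the key node is on, the key leaf is off by Lemma~\ref{lem:sound}. If the probe is on, the key leaf is off by Lemma~\ref{lem:gate}(e). An item with a leaf that is off is itself off, by Lemma~\ref{lem:sound}.

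(b) Suppose that the item is off. By Lemma~\ref{lem:moves}(a), applied from the top down, its whole subtree is off. Both terminals of the key are pressed, so both are on, and the key has value $1$ by Lemma~\ref{lem:sensor}. The converse is (a).

(c) By Lemma~\ref{lem:moves}(a), all items are off, so (b) applies.

(d) By (a), applied to the guards, the items outside $B$ are off. Their subtrees are in mode $0$, and so are entirely off.

The code $w^*$ has a $1$ in position $i^*$. In the earlier positions it agrees with $w^n$, and hence with $w^{i^*-1}$. So $w^*$ starts with $\pi_{i^*}$, and no item of $B$ is forbidden at stage $i^*$. Since also $f_{i^*}=0$, all three keys of every item of $B$ have wish $0$. Their key nodes and probes are therefore off.

Since $B$ is conflict-free, every leaf of an item of $B$ is now ready. By Lemma~\ref{lem:moves}(b), applied from the bottom up, all items of $B$ are on. So is every non-root gate above the items that evaluates to true when exactly the items of $B$ are true. As $B$ meets every clause, the root is ready. It is pressed because $e_{i^*}=1$, so it is on.
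\end{proof}

\begin{lemma}\label{lem:flag}
If $f_i=1$, then the $i$-th bit of $w^n$ is $1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sensor}, $e_i=1$ and the root of at least one lock of stage $i$ is on. By Lemma~\ref{lem:sound}, the items that are on in this lock form a certificate. None of them is forbidden, by $e_i=1$ and Lemma~\ref{lem:keys}(a). The lock is inactive and its displays have wish $1$, so it shows exactly this certificate, by Lemma~\ref{lem:keys}(b). Hence the first case of step~4 applies, and $w^i$ starts with $\pi_i$. Later stages preserve the first $i$ bits.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:swap} and \ref{thm:ra}]
We show that $w^n$ is final in every stable state. Suppose not, and write $i=i^*$. The $i$-th bit of $w^n$ is $0$, so $f_i=0$ by Lemma~\ref{lem:flag}.

We first show that $e_i=1$. Otherwise, both locks of stage $i$ are inactive, and both roots are released and hence off. By Lemma~\ref{lem:keys}(c), all masks with wish $1$ have value $1$. This means that $e_i=1$, a contradiction.

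Next, suppose that the root of one of the locks of stage $i$ is off. By Lemma~\ref{lem:keys}(d), this lock is inactive. By Lemma~\ref{lem:keys}(c), all its guards with wish $1$ have value $1$. As $e_i=1$ and $f_i=0$, the lock is active, a contradiction.

So both roots are on, and Lemma~\ref{lem:sensor} gives $f_i=1$. This contradicts $f_i=0$. Hence $w^n$ is final, and it contains a locally optimal input of $C$.

It remains to check the hypotheses of Lemma~\ref{lem:embed}. The numbers $g$ and $M$ are polynomial in the size of $C$, and all bases and offsets have $O(g+M)$ bits. A machine $\bar Y_j$ is in at most five pools, a machine $a_v$ is in four, and every other machine is in at most three. So a two-machine pool intersects at most eight other pools. The pool of a gate intersects at most $3+1+2+2=8$, and the pool $\{P,Q,R\}$ of a sensor intersects three. Lemma~\ref{lem:embed} now yields PLS-reductions from \cf{} to \swp{} and to \rea{} with ten columns. Both problems are in PLS, which completes the proof.
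\end{proof}

\end{document}
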